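\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\s}{\mathfrak{S}}

\title[Optimal Gray codes for classes of permutations]{Optimal Gray codes for classes of pattern avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes, Flanagan, Mansour and Vajnovszki listed the permutations avoiding a pattern of length three so that each step changes at most four or five positions. Baril lowered this to three. We determine the optimum for every length $n$. For even $n\ge4$ there is a circular list in which every step is a transposition. For odd $n\ge3$ there is one in which $C_{(n-1)/2}$ steps rotate three entries and all others are transpositions, and this Catalan number cannot be reduced. For the Schr\"oder permutations $\s_n(1243,2143)$ we obtain a circular code of distance $2$ in place of $5$. We also give optimal codes for classes counted by the Pell numbers, the even-index Fibonacci numbers and the central binomial coefficients.
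\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gray code of distance $d$} for a set of permutations lists each member once, so that consecutive members differ in at most $d$ positions. It is \emph{circular} if the last and first members also count as consecutive. The smallest possible distance is $2$, where every step is a transposition.

Let $\s_n(T)$ be the set of permutations of $\{1,\ldots,n\}$ avoiding all patterns in $T$. Dukes, Flanagan, Mansour and Vajnovszki \cite{DFMV} obtained distance $4$ for $\s_n(231)$. They obtained distance $5$ for $\s_n(1243,2143)$ and for all \emph{regular} sets $T$, among them $\{321\}$. Baril \cite{Baril} reached distance $3$ for every pattern of length three, which is optimal for odd $n\ge5$. He also refined the codes for classes with the other counting sequences of \cite{DFMV}. Later work includes generating algorithms for further classes \cite{DTV} and Gray codes by jumps \cite{HHMW}, where one step may change arbitrarily many positions; see also \cite{Mutze,Tomie}.

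One more case can be read off from the literature. Ruskey and Proskurowski \cite{RP} listed the Dyck words of even semilength by adjacent transpositions, and the lattice of Dyck paths is isomorphic to the Bruhat order on $\s_n(312)$ \cite{BBFP}. This gives distance $2$ for $\s_n(312)$ with $n$ even. The lattice has no Hamilton cycle, since its top element has only one neighbour, and the argument does not apply to $321$. To our knowledge the optimal distance for $\s_n(321)$ with $n$ even has remained open.

Parity gives a lower bound. Let $\Delta=\Delta_n(T)$ be the absolute difference between the numbers of even and odd permutations in $\s_n(T)$; for patterns of length three it was computed by Simion and Schmidt \cite{SS}. In any circular list,
\begin{equation}\label{parity}
\#\{\text{even--even steps}\}-\#\{\text{odd--odd steps}\}
=\#\{\text{even members}\}-\#\{\text{odd members}\}.
\end{equation}
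So at least $\Delta$ steps are not transpositions, and in a non-circular list at least $\Delta-1$ are not. Call a circular Gray code \emph{tight} if exactly $\Delta$ of its steps rotate three entries and all the others are transpositions. A tight code minimizes both the distance and the total number of changed entries. When one exists, the least distance of a circular code is $2$ if $\Delta=0$ and $3$ otherwise. The least distance of a non-circular code is then $2$ if $\Delta\le1$ and $3$ otherwise.

Our main result is that \emph{for every $n\ge3$, every class in Table~\ref{classes} has a tight Gray code}. The table contains all the classes that are listed by counting sequence in \cite{DFMV}. Our constructions are explicit, but we do not study their running time.

\begin{table}[ht]
\caption{\label{classes}Classes with tight Gray codes.}
{\small
\begin{tabular}{|l|l|l|}
\hline
$T$ & counting sequence & $\Delta_n(T)$\\ \hline
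any single $\tau\in\s_3$ & Catalan & $0$ ($n$ even), $C_{(n-1)/2}$ ($n$ odd)\\ \hline
$\{1243,2143\}$, $\{4321,4312\}$, & Schr\"oder & $0$\\
$\{4231,4132\}$, $\{4123,4213\}$ & & \\ \hline
$\{4321,4231,4312,4132\}$, & central binomial & $0$\\
$\{4231,4132,4213,4123\}$ & & \\ \hline
$\{321,312\}$ & $2^{n-1}$ & $0$\\ \hline
$\{321,3412,4123\}$ & Pell & $0$ ($n$ even), $1$ ($n$ odd)\\ \hline
$\{321,3412\}$, $\{321,4123\}$ & even-index Fibonacci & $F_{n-2}$\\ \hline
\end{tabular}}
\end{table}

Section 2 sets up the tools. Sections 3 and 4 treat $312$ and $321$, Section 5 treats the Schr\"oder permutations, and Section 6 treats regular patterns.

In each case we encode permutations by their paths in the generating tree, as in \cite{DFMV}. We split the class into prisms and smaller sets of the same kind, and join cycles on the pieces along parallel edges. The zigzag traversal of a prism is a standard device (see \cite{CKRR,PR}), and so is this way of joining cycles (see for instance \cite{Sta}). The work lies in finding the decompositions.

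Throughout, $C_n=\frac1{n+1}\binom{2n}{n}$, and $F_n$ is the Fibonacci sequence with $F_1=F_2=1$. Words have non-negative integer letters and are written with or without commas. We write $c^j$ for $j$ copies of the letter $c$, and juxtaposition denotes concatenation of words or of sets of words. Reverse and complement preserve distances and $\Delta$, so they carry tight codes to tight codes.

\section{Insertion words and prisms}

\subsection{Encoding permutations}
For $\sigma\in\s_j$ and $0\le c\le j$, let $\sigma\cdot c$ be obtained by inserting $j+1$ into $\sigma$ with exactly $c$ entries to its right. Iterating defines $\sigma\cdot w$ for a word $w$. Each $\pi\in\s_n$ equals $1\cdot w$ for a unique word $w$ of length $n-1$, its \emph{insertion word}. The sum of the letters of $w$ is the number of inversions of $\pi$. The \emph{parity} of a word is the parity of its sum.

Join two words $uav$ and $ubv$ by a \emph{short edge} if the pair of factors $\{a,b\}$ is one of
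\[
\text{(S1) } \{(c),(c+1)\},\quad
\text{(S2) } \{(c,0),(0,c+1)\},\quad
\text{(S3) } \{(c,c,c),(c,c+1,c+2)\},
\]
and by a \emph{long edge} if it is one of
\[
\{(c),(c+2)\},\qquad \{(c,c),(c+1,c+1)\},\qquad \{(c,c+1),(c+1,c+2)\}.
\]
Adding a common prefix to two words preserves these relations.

\begin{lemma}\label{moves}
Two permutations whose insertion words are joined by a short edge differ by a transposition. If the edge is long, they differ by a rotation of three entries.
\end{lemma}

\begin{proof}
Appending the same letter to both words inserts the same value at the same position, so we may assume that $v$ is empty. Let $x<y<z$ be the next values inserted into $1\cdot u$. In (S1), $x$ moves past one entry. In (S2), $x$ and $y$ are exchanged. In (S3), the factor $xyz$ becomes $zyx$. Along a long edge, either $x$ moves past two entries, or one of the factors $xy$, $yx$ moves past one entry.
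\end{proof}

A \emph{cycle on} a set of words is a Hamilton cycle of that set made of short and long edges. The two ends of a long edge have the same parity, which we call the parity of the edge. By \eqref{parity}, a cycle on the insertion words of $\s_n(T)$ is a tight code as soon as all its long edges have the same parity.

For a word $u$ we write
\[
e_i(u)=\{(u,i),\,(u,i+1)\},
\]
and say that this short edge has \emph{height} $i$. Two disjoint short edges $\{a,b\}$ and $\{a',b'\}$ are \emph{parallel} if $\{a,a'\}$ and $\{b,b'\}$ are short edges. For example, $e_i(u)$ and $e_i(u')$ are parallel whenever $\{u,u'\}$ is a short edge. We use parallel edges in two ways.
\begin{itemize}
\item If they lie on disjoint cycles, we \emph{splice} the cycles into one by replacing these edges with $\{a,a'\}$ and $\{b,b'\}$.
\item If $\{a,b\}$ lies on a cycle that misses $a'$ and $b'$, we \emph{insert} the pair $\{a',b'\}$ by replacing $\{a,b\}$ with the path $a,a',b',b$.
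\end{itemize}
Neither operation creates or destroys a long edge. If disjoint cycles are spliced according to a tree, and no edge is used twice, the result is one cycle containing all the unused edges.

\subsection{Cycles on prisms}
A finite non-empty set $X$ of words of length $\ell$ is \emph{branching} if, for every proper prefix $u$ of a word of $X$ (including the empty prefix), the letters that can follow $u$ form an interval $\{0,\ldots,k(u)\}$ with $k(u)\ge1$. A prefix $(u,c)$ is \emph{extreme} if $c=0$ or $c=k(u)$.

The \emph{prism} over $X$ is the set $\{0,1\}X$ with its edges of type (S1). Its \emph{layers} are $0X$ and $1X$, and $\{0w,1w\}$ is the \emph{rung} at $w$. We also use these terms for isomorphic copies of this graph.

\begin{lemma}\label{prism}
Let $X$ be a branching set of words of length $\ell\ge1$. The prism over $X$ has a Hamilton cycle that contains
\begin{enumerate}
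\item[(i)] every edge of positive height in both layers, and
\item[(ii)] the rung at every extreme word of $X$.
\end{enumerate}
If $\ell\ge2$, we may also require that it contains
\begin{enumerate}
\item[(iii)] the edge $e_0(\varepsilon u)$, for one prescribed $\varepsilon\in\{0,1\}$ and one prescribed extreme prefix $u$ of length $\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell=1$ the prism is a ladder, and we take its boundary. Let $\ell\ge2$, and let $X'$ be the set of prefixes of length $\ell-1$. Take the cycle on $\{0,1\}X'$ given by induction, and move the first letter of each word to the end. This gives a cycle $\Gamma$ of even length on $X'\{0,1\}\subseteq X$.

In the prism over $X$, follow $\Gamma$ and cross the rung at every vertex, so that the edges of $\Gamma$ are used alternately in the two layers. The walk closes up because $\Gamma$ has even length. For each $u\in X'$, now replace the rung at $(u,1)$ by the path that runs through $(u,1),\ldots,(u,k(u))$ in one layer, crosses the rung, and returns in the other layer. The result is a Hamilton cycle satisfying (i) and (ii).

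If $u\in X'$ is extreme, then $e_0(u)$ lies on $\Gamma$, by (ii) for $X'$. It is therefore used in one of the layers. Exchanging the layers if necessary gives (iii).
\end{proof}

\section{An optimal Gray code for $\s_n(312)$}

Let $Y_k(m)$ be the set of words $w_1\ldots w_m$ with $w_1\le k$ and $w_{i+1}\le w_i+1$ for all $i$. It is branching for $k\ge1$. A new maximum creates no $312$ exactly when the entries to its right decrease. Hence the insertion words of $\s_n(312)$ form the set $Y_1(n-1)$.

For odd $k$ and $m\ge2$, the set $Y_k(m)$ is the disjoint union of the sets
\[
P_a=\{a-1,a\}\,Y_a(m-1),\qquad R_a=(a,a+1)\,Y_{a+2}(m-2)\qquad(a=1,3,\ldots,k).
\]
Each $P_a$ is a prism over a branching set.

\begin{lemma}\label{Y}
For odd $k\ge1$ and $m\ge2$ there is a cycle on $Y_k(m)$ containing $e_1(0^{m-2}1)$. It has no long edges if $m$ is odd, and its long edges have the parity of $m/2$ if $m$ is even.
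\end{lemma}

\begin{proof}
We use induction on $m$, for all odd $k$ at once. The index $a$ is always odd.

(i) Let $m=2$. On $P_a\cup R_a$ take the cycle
\[
(a-1,0),(a-1,1),\ldots,(a-1,a),\ (a,a+1),(a,a),\ldots,(a,0).
\]
Its only long edge is $\{(a-1,a),(a,a+1)\}$, which is odd. Splice these cycles at $e_0(a)$ and $e_0(a+1)$ for each $a<k$. The edge $e_1(1)$ remains.

(ii) Let $m=3$. On $P_a$ take a cycle from Lemma~\ref{prism} containing $e_0(a,a)$. The set $R_a$ consists of the pairs $e_i(a,a+1)$ with $i=0,2,\ldots,a+1$. For $i\le a-1$, insert this pair into $e_i(a,a)$. If $a<k$, insert the last pair into the edge $e_{a+1}(a+1,a+1)$ of $P_{a+2}$. If $a=k$, insert it into $e_k(k,k)$ by means of the path
\[
(k,k,k),\ (k,k+1,k+2),\ (k,k+1,k+1),\ (k,k,k+1),
\]
whose first edge has type (S3). Finally, for $a<k$, splice $P_a$ and $P_{a+2}$ at $e_1(a,1)$ and $e_1(a+1,1)$.

An insertion uses an edge of height $1$ only when $k=1$, and then there are no splices. So no edge is used twice, and $e_1(01)$ remains.

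(iii) Let $m\ge4$. Take cycles on the $P_a$ from Lemma~\ref{prism}, and on the $R_a$ from the induction hypothesis. Splice $R_a$ and $P_a$ at
\[
e_1(a,a+1,0^{m-4},1)\quad\text{and}\quad e_1(a,a,0^{m-4},1).
\]
For $a<k$, splice $P_a$ and $P_{a+2}$ at
\[
e_1(a,0^{m-3},1)\quad\text{and}\quad e_1(a+1,0^{m-3},1).
\]
These edges are distinct, and none is $e_1(0^{m-2}1)$. All long edges come from the $R_a$. The prefix $(a,a+1)$ is odd, so they have the stated parity.
\end{proof}

\begin{theorem}\label{th312}
For $n\ge3$, the set $\s_n(312)$ has a tight Gray code. The number of its steps that are not transpositions is $0$ for even $n$ and $C_{(n-1)/2}$ for odd $n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{Y} with $k=1$ and $m=n-1$. For even $m$, the number $N_k(m)$ of long edges satisfies
\begin{equation}\label{count}
N_k(m)=N_3(m-2)+N_5(m-2)+\cdots+N_{k+2}(m-2),
\end{equation}
where we set $N_k(0)=1$. Thus $N_1(m)$ counts the sequences of $m/2$ positive odd integers that start with $1$ and rise by at most $2$ at each step. There are $|Y_1(m/2-1)|=C_{m/2}$ of these.
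\end{proof}

\section{An optimal Gray code for $\s_n(321)$}

For $k\ge1$, let $X_k(0)$ consist of the empty word, and put
\[
X_k(m)=0\,X_{k+1}(m-1)\ \cup\ \bigcup_{c=1}^{k}c\,X_c(m-1).
\]
These sets are branching. A new maximum creates no $321$ exactly when the entries to its right increase. Hence the insertion words of $\s_n(321)$ form the set $X_1(n-1)$; the index $k$ records the length of the final increasing run.

Let $k$ be odd and $m\ge3$. Sorting words by their first two letters partitions $X_k(m)$ into the following sets, where $a=3,5,\ldots,k$:
\begin{align*}
A&=\bigcup_{c=1}^{k}\{(c,0),(0,c+1)\}\,X_{c+1}(m-2), & R_0&=(0,0)\,X_{k+2}(m-2),\\
B_a&=\bigcup_{d=1}^{a-1}\{(a-1,d),(a,d)\}\,X_d(m-2), & R_a&=(a,a)\,X_a(m-2),\\
B_1&=\{01,11\}\,X_1(m-2).
\end{align*}

The sets $A$, $B_1$ and $B_a$ are prisms over branching sets. For $A$ the rungs have type (S2), and the underlying words are $(c-1,w)$ with $w\in X_{c+1}(m-2)$; when $k=1$ we delete the constant first letter. For $B_a$ the underlying words are $(d-1,w)$ with $w\in X_d(m-2)$. For $B_1$ they are the words of $X_1(m-2)$.

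In the induction we sometimes have to postpone two words. Put
\[
X_k^*(m)=\begin{cases}
X_k(m)\setminus e_{k-1}(k^{m-1})&\text{if $m$ is odd and $k\ge3$,}\\
X_k(m)&\text{otherwise.}
\end{cases}
\]
Let $z_2=0$, and $z_m=(2,0^{m-2})$ for $m\ge3$. Both ends of $e_1(z_m)$ belong to $X_d(m)$ for every $d\ge2$.

\begin{lemma}\label{X}
For odd $k\ge1$ and $m\ge2$ there is a cycle on $X_k^*(m)$, which contains $e_1(z_m)$ if $k\ge3$. It has no long edges if $m$ is odd, and its long edges are even if $m$ is even.
\end{lemma}

\begin{proof}
We again use induction on $m$, and $a$ is always odd.

(i) Let $m=2$. The rules $(c,0)\mapsto(0,c+1)$ and $(c,d)\mapsto(c,d-1)$ for $d\ge1$ define a bijection $Y_k(2)\to X_k(2)$. Apply it to the cycle in part (i) of the proof of Lemma~\ref{Y}. The short edges of that cycle become edges of type (S1) or (S2). The long edges become $\{(a-1,a-1),(a,a)\}$, which are long and even. The edge $\{00,10\}$ becomes $e_1(0)$.

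(ii) Let $m=3$. We first choose a cycle on $A$, as in Lemma~\ref{prism}, that contains
\begin{equation}\label{Aedges}
e_0(02)\qquad\text{and}\qquad\{(0,i-1,0),(0,i,0)\}\quad(i=4,6,\ldots,k+1).
\end{equation}
For $k=1$, the set $A$ is a ladder and its boundary will do. For $k\ge3$, the cycle $\Gamma$ in the proof of Lemma~\ref{prism} is the boundary of a ladder. Its copy in the layer of words beginning with $0$ contains the path
\[
021,\ 020,\ 030,\ \ldots,\ (0,k+1,0).
\]
The edges \eqref{Aedges} are the first, third, fifth, \ldots\ edges of this path. They are therefore all used, after exchanging the layers if necessary.

On $B_1$ take the cycle $010,011,111,110$. If $k\ge3$, take on $B_3$ the cycle
\[
320,\ 321,\ 322,\ 222,\ 221,\ 220,\ 210,\ 211,\ 311,\ 310.
\]
For $a\ge5$, take a cycle on $B_a$ from Lemma~\ref{prism} containing $e_0(a,a-1)$. Thus, for every $a\ge3$, the cycle on $B_a$ contains $e_0(a,a-1)$ and all edges of positive height. Now splice
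\begin{itemize}
\item $B_1$ and $A$ at $e_0(01)$ and $e_0(02)$;
\item $B_1$ and $B_3$ at $e_0(11)$ and $e_0(21)$, if $k\ge3$;
\item $B_a$ and $B_{a+2}$ at $e_1(a,2)$ and $e_1(a+1,2)$, for $3\le a<k$.
\end{itemize}

It remains to add $R_0$ and the $R_a$. The first splice created the edge $\{010,020\}$. Replace it by the path
\[
010,\ 000,\ 001,\ 002,\ 003,\ 020,
\]
whose last edge has type (S2). The rest of $R_0$ consists of the pairs $e_i(00)$ with $i=4,6,\ldots,k+1$. By (S2), each is parallel to the edge with the same index $i$ in \eqref{Aedges}, and we insert it there.

The set $R_a$ consists of the pairs $e_i(a,a)$ with $i=0,2,\ldots,a-1$. For $i\le a-3$, insert this pair into the edge $e_i(a,a-1)$ of $B_a$. If $a<k$, insert the last pair into the edge $e_{a-1}(a+1,a)$ of $B_{a+2}$. If $a=k$, the last pair is the one omitted from $X_k^*(3)$. No edge has been used twice, and for $k\ge3$ the edge $e_1(20)$ of $A$ remains.

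(iii) Let $m\ge4$. Take cycles on $A$, $B_1$ and the $B_a$ from Lemma~\ref{prism}. The induction hypothesis gives cycles on $R_0$ and the $R_a$, each missing one pair if $m$ is odd. Put $z=z_{m-2}$. For each row below, splice the two cycles at $e_1(u)$ and $e_1(u')$.
\[
\begin{array}{l|l|l|l}
\text{cycles}&u&u'&\text{range}\\ \hline
R_0,\ A&(0,0,z)&(1,0,z)&\\
B_1,\ A&(0,1,0^{m-3})&(0,2,0^{m-3})&\\
B_a,\ B_{a+2}&(a,1,0^{m-3})&(a+1,1,0^{m-3})&1\le a<k\\
R_a,\ B_a&(a,a,z)&(a,a-1,z)&3\le a\le k
\end{array}
\]
The required edges are present by Lemma~\ref{prism}(i) and the induction hypothesis, and the splices form a tree. The words in the table have distinct two-letter prefixes, none of which is $(2,0)$. So we obtain one cycle, and for $k\ge3$ it retains the edge $e_1(z_m)$ of $A$. Its long edges come from $R_0$ and the $R_a$, whose prefixes $(0,0)$ and $(a,a)$ are even. This settles the case of even $m$.

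For odd $m$ we must place the missing pairs. The pair missing from $R_0$ is
\[
e_{k+1}\bigl(0,0,(k+2)^{m-3}\bigr).
\]
Applying (S2) to the second and third letters shows that it is parallel to the edge
\[
e_{k+1}\bigl(0,k+1,0,(k+2)^{m-4}\bigr)
\]
of $A$. For $3\le a<k$, the pair $e_{a-1}(a^{m-1})$ missing from $R_a$ is parallel to the edge $e_{a-1}(a+1,a^{m-2})$ of $B_{a+2}$. These edges of $A$ and $B_{a+2}$ have height at least $2$, so they are still on the cycle, and we insert the pairs into them. For $k\ge3$, the pair missing from $R_k$ is the one omitted from $X_k^*(m)$.
\end{proof}

\begin{theorem}\label{th321}
For $n\ge3$, the set $\s_n(321)$ has a tight Gray code. The number of its steps that are not transpositions is $0$ for even $n$ and $C_{(n-1)/2}$ for odd $n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{X} to $X_1^*(n-1)=X_1(n-1)$. For even $m$, the number of long edges again satisfies \eqref{count}.
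\end{proof}

Up to reverse and complement, $312$ and $321$ are the only patterns of length three. Theorems~\ref{th312} and~\ref{th321}, together with \eqref{parity}, therefore give the following.

\begin{corollary}
Let $\tau\in\s_3$ and $n\ge4$. The least distance of a Gray code for $\s_n(\tau)$ is $2$ if $n$ is even and $3$ if $n$ is odd. In both cases a circular code attains it.
\end{corollary}

Table~\ref{four} shows the two codes for $n=4$.

\begin{table}[ht]
\caption{\label{four}Circular codes of distance $2$, read row by row.}
\begin{tabular}{|c|ccccccc|}
\hline
$\s_4(312)$&1234&1324&2314&3214&3241&2341&4321\\
&3421&2431&1432&1342&1243&2143&2134\\ \hline
$\s_4(321)$&1234&1324&2314&2341&1342&3142&3412\\
&2413&2143&2134&3124&4123&1423&1243\\ \hline
\end{tabular}
\end{table}

One cannot go further and use only transpositions of adjacent positions. For $n\ge4$, each class has at least $n-1\ge3$ members with just one neighbour under such moves. For $321$, take the non-trivial cyclic shifts of the identity. For $312$, take any first entry other than $n-1$, followed by the remaining values in decreasing order.

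\section{An optimal Gray code for Schr\"oder permutations}

We work with the complementary set of patterns $T=\{4312,3412\}$. For $2\le j\le n$, let
\[
Q_j=\{\pi\in\s_n(T):\max(\pi_1,\pi_2)=j\}.
\]

\begin{lemma}\label{Q}
Let $n\ge4$. Then $Q_j$ has a circular Gray code of distance $2$ with the following property. If the last entry of $\pi\in Q_j$ is the largest value other than $j$, then $\pi$ is next to $\pi_2\pi_1\pi_3\ldots\pi_n$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ avoids $T$. Then $\sigma\cdot c$ contains a pattern of $T$ if and only if some occurrence of $312$ in $\sigma$ has its last two entries among the last $c$ entries of $\sigma$. So the admissible letters $c$ form an interval containing $0$ and $1$. Moreover, insertion in the first position is admissible if and only if $\sigma$ avoids $312$, and the same holds for the second position.

Exchanging the first two entries of a permutation preserves avoidance of $T$. Indeed, an occurrence that uses both entries begins with them, and then the exchange turns one pattern of $T$ into the other.

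A member of $Q_j$ is built from a member of $\s_{j-1}(312)$ by inserting $j$ in one of the first two positions, and then inserting each larger value in the third position or later. Its insertion word is
\[
(u,\ j-2+\varepsilon,\ v),\qquad u\in Y_1(j-2),\quad\varepsilon\in\{0,1\}.
\]
Changing $\varepsilon$ exchanges the first two entries, so the possible words $v$ do not depend on $\varepsilon$. The restriction on the position of a value $i>j$ says that its letter is at most $i-3$. This leaves an interval of letters containing $0$ and $1$, except when $(j,i)=(2,3)$. In that case the letter is always $0$, and we delete it.

The words $uv$ thus form a branching set of positive length, and $Q_j$ is the prism over it. The condition on the last entry of $\pi$ says that $uv$ ends in $0$, so Lemma~\ref{prism}(ii) completes the proof.
\end{proof}

\begin{theorem}
For $n\ge3$, the set $\s_n(1243,2143)$ has a circular Gray code of distance $2$.
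\end{theorem}

\begin{proof}
For $n=3$ take $123,132,312,321,231,213$. Let $n\ge4$. Let $\alpha_j$ consist of $j$ followed by the other values in increasing order. For $j\ge3$, let $\beta_j$ be $\alpha_j$ with the values $1$ and $2$ exchanged. In these permutations at most one entry is preceded by two larger ones, so they avoid $T$ and lie in $Q_j$. By Lemma~\ref{Q}, the code for $Q_j$ contains the rung through $\alpha_j$ and, for $j\ge3$, the rung through $\beta_j$. These two rungs are distinct.

Exchanging the values $j$ and $j+1$ carries the rung through $\alpha_j$ to the rung through $\alpha_{j+1}$, and likewise for $\beta_j$. We can therefore splice $Q_j$ and $Q_{j+1}$ at either pair of rungs, and the two new steps are transpositions. Do so for $j=2,\ldots,n-1$, using the $\alpha$ rungs when $j$ is even and the $\beta$ rungs when $j$ is odd. No rung is used twice, so we obtain a circular code for $\s_n(T)$. Now take complements.
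\end{proof}

\section{Regular patterns and optimal Gray codes}

Call $T$ \emph{branching} if the insertion words of $\s_n(T)$ form a branching set for every $n$. This is the first of the two conditions that define a regular set in \cite{DFMV}. It holds, for instance, if every pattern in $T$ has length at least three and begins with its largest entry.

Part (i) of the next theorem is a small variation on the constructions of \cite{Baril,DFMV}. We include it to have a circular code in this generality.

\begin{theorem}\label{regular}
Let $T$ be branching and $n\ge3$.
\begin{enumerate}
\item[(i)] The set $\s_n(T)$ has a circular Gray code of distance $3$.
\item[(ii)] If exchanging the values $1$ and $2$ maps $T$ to itself, then $\s_n(T)$ has a circular Gray code of distance $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We construct a list of distance $3$ that begins with the identity and ends with the identity with its last two entries exchanged. For $n=2$ take $12,21$. Let $\sigma_1,\ldots,\sigma_N$ be the list for $n-1$. List the admissible permutations $\sigma_i\cdot c$ in the order $c=0,2,4,\ldots,5,3,1$; this list $L_i$ has distance $3$.

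Start with $\sigma_1\cdot0$. Continue with $L_2,\ldots,L_N$, read alternately forwards and backwards, and finish with the rest of $L_1$. At each junction but the last, the same letter is appended to $\sigma_i$ and $\sigma_{i+1}$, so at most three positions change. The last junction leads from $\sigma_N\cdot c$ with $c\le1$ to $\sigma_1\cdot c'$ with $c'\le2$. These permutations agree outside the last three positions.

(ii) An occurrence that uses both values $1$ and $2$ has them as its two smallest entries. Hence exchanging $1$ and $2$ preserves $\s_n(T)$. This exchange changes only the first letter of the insertion word. The insertion words therefore form a prism over a branching set, and Lemma~\ref{prism} applies.
\end{proof}

Part (ii) covers $\{321,312\}$, the three remaining Schr\"oder classes and the two central binomial classes in Table~\ref{classes}. It also covers the variable length family $\{(p+1)\tau p:\tau\in\s_{p-1}\}$ of \cite{DFMV} for $p\ge3$. The case $p=2$ of that family is Theorem~\ref{th312}.

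\subsection{The Pell and Fibonacci classes}
We use the succession functions recorded in \cite[\S4.1]{DFMV}, which in terms of insertion words read as follows.
\begin{itemize}
\item Let $T_p=\{321,3412,(p+1)12\ldots p\}$ for $p\ge3$, and $T_\infty=\{321,3412\}$. In an insertion word for $T_p$, a letter $j\ge1$ is allowed exactly when $j<p$ and it is immediately preceded by at least $j-1$ zeros.
\item The insertion words for $\{321,4123\}$ are the words over $\{0,1,2\}$ that do not begin with $2$ and have no factor $12$.
\end{itemize}

\begin{theorem}
For $n\ge3$, the sets $\s_n(T_p)$ with $3\le p\le\infty$, and the set $\s_n(321,4123)$, have tight Gray codes.
\end{theorem}

\begin{proof}
(i) Let $W(m)$ be the set of insertion words of length $m$ for $T_p$, and put $t_j=(0^{j-1},j)$. We have the partition
\[
W(m)=\{0,1\}\,W(m-1)\ \cup\bigcup_{2\le j\le\min(m,p-1)}t_j\,W(m-j).
\]
We claim that for $m\ge2$ there is a cycle on $W(m)$ that contains an edge of height $1$ and whose long edges have the parity of $m$. For $m=2$ take $00,02,01,11,10$.

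For $m\ge3$, start with a cycle on the prism $\{0,1\}W(m-1)$ from Lemma~\ref{prism}. Note that $t_j$ and $0t_{j-1}$ are joined by a short edge. Add each of the sets $t_jW(m-j)$ in the partition as follows.
\begin{itemize}
\item If $j\le m-2$, the set has a cycle by induction, containing some edge $e_1(t_ju)$. Splice at this edge and $e_1(0t_{j-1}u)$.
\item If $j=m-1$, the set is the pair $e_0(t_j)$. Insert it into $e_0(0t_{j-1})$. We may assume that this edge is present, by Lemma~\ref{prism}(iii).
\item If $j=m$, the set is the single word $t_m$. Place it between the ends of $e_{m-2}(0^{m-1})$. This creates one long edge.
\end{itemize}
The prism edge used for $j$ joins words whose first non-zero letter is in position $j$. Hence these edges are distinct, and $e_1(1,0^{m-2})$ remains. Since $t_j$ has sum $j$, all long edges have the parity of $m$. This proves the claim.

(ii) For $k=1,2$, let $V_k(m)$ be the set of words of length $m$ over $\{0,1,2\}$ with no factor $12$ and with first letter at most $k$. Then
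\[
V_1(m)=\{0,1\}\,V_1(m-1)\cup 02\,V_2(m-2),\qquad V_2(m)=V_1(m)\cup 2\,V_2(m-1).
\]
We claim that for $m\ge2$ both sets have cycles that contain $e_1(0^{m-1})$ and whose long edges are even. For $m=2$ take
\[
00,01,02,10,11\qquad\text{and}\qquad 00,01,02,10,20,21,22,11.
\]

For $m\ge3$, start with a cycle on $\{0,1\}V_1(m-1)$ from Lemma~\ref{prism}. If $m=3$, choose it to contain $e_0(01)$, and replace that edge by the path $010,020,021,022,011$. The last edge of this path is long and even. If $m\ge4$, splice it with the cycle on $02V_2(m-2)$ at $e_1(0,1,0^{m-3})$ and $e_1(0,2,0^{m-3})$. In both cases we obtain a cycle on $V_1(m)$.

A further splice with the cycle on $2V_2(m-1)$, at $e_1(1,0^{m-2})$ and $e_1(2,0^{m-2})$, gives a cycle on $V_2(m)$. The prefixes $02$ and $2$ are even, and $e_1(0^{m-1})$ remains. This proves the claim, and the cycle on $V_1(n-1)$ is the required code.
\end{proof}

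Counting long edges gives the last two rows of Table~\ref{classes}. In (i), their number is the number of compositions of $m=n-1$ into parts $j$ with $2\le j<p$. This is $n\bmod2$ for $p=3$ and $F_{n-2}$ for $p=\infty$. In (ii), the cycles on $V_1(m)$ and $V_2(m)$ have $F_{m-1}$ and $F_{m+1}$ long edges, respectively.

Of the examples in \cite{DFMV}, this leaves only the variable length family $\{321,(p+1)12\ldots p\}$ with $4\le p<\infty$. For it we have distance $3$ by Theorem~\ref{regular}(i), but we have not proved that a tight code exists. We do not know whether every regular set of patterns admits one.

\end{document}
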